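\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon
\SetCommentSty{textrm}
\SetKwComment{tcp}{$\triangleright$ }{}
\SetKwFor{ForAll}{for all}{do}{}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Linear-Time Bounds for Induced Matchings\\
and Chain Covers in Convex Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{convex} bipartite graph, one vertex class is ordered, and each
vertex of the other class has an interval as its neighborhood. For such a graph
with $n$ vertices and $m$ edges, Klemz and Rote showed how to find a
maximum-weight induced matching in $O(n+m)$ time. Given the endpoints of the
intervals, they also find a largest induced matching and a smallest cover by
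chain subgraphs in $O(n)$ time.

We give short proofs of these results. The weighted problem is solved by a
sweep with a single array. For the unweighted problems, we follow one interval
that repeatedly shrinks to a point. Each round of shrinking passes through
nested intervals and therefore defines a chain graph. These graphs cover all
edges and certify that the matching found along the way is optimal. This
argument needs no dynamic-programming table, and it proves the duality between
the two problems as well.
\end{abstract}

\section{Introduction}

\paragraph{Problem Statement.}
Let $G=(U,V,E)$ be a bipartite graph with $E\subseteq U\times V$, and let
$n_U=|U|$, $n_V=|V|$, $n=n_U+n_V$ and $m=|E|\ge1$. We call the elements of $U$
\emph{rows} and those of $V$ \emph{columns}, and we discard rows without
neighbors. The graph is \emph{convex} if, for a suitable numbering
$V=\{1,\dots,n_V\}$, the neighborhood of each row $i$ is an interval
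$[L^i,R^i]$ of integers. The list of these endpoints is a \emph{compact
representation} of $G$.

Two edges $(h,k)$ and $(i,j)$ are \emph{independent} if neither $(h,j)$ nor
$(i,k)$ is an edge. An \emph{induced matching} is a set of pairwise independent
edges. A \emph{chain graph} is a bipartite graph in which no two edges are
independent, and a \emph{chain cover} of $G$ is a family of chain subgraphs
that together contain every edge. Edges that are independent in $G$ stay
independent in any subgraph that contains them. Hence no induced matching is
larger than any chain cover, and if we find one of each with the same size,
both are optimal.

We seek an induced matching of maximum weight, one of maximum cardinality, and
a chain cover with the fewest members. Weights are arbitrary real numbers,
which can be added and compared in constant time.

We assume that the numbering of $V$ is given. Otherwise we use the theorem of
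Booth and Lueker~\cite{BL}: from the adjacency lists of a convex bipartite
graph, such a numbering can be computed in $O(n+m)$ time. No other outside
result enters the proofs.

\paragraph{Related Work and Motivation.}
The induced matching problem goes back to Stockmeyer and Vazirani~\cite{SV},
and it is NP-hard in bipartite graphs~\cite{Cameron}. In several graph classes
with a linear structure, it becomes the search for a longest increasing
sequence of boxes in the plane. Felsner, M\"uller and Wernisch~\cite{FMW} solve
that problem, with weights, by a sweep that takes logarithmic time per box.
Nguyen, Pham and Do~\cite{NPD} refine such a sweep to find largest induced
matchings in permutation and trapezoid graphs in $O(n+m)$ time, given an
intersection model.

\paragraph{Previous Work.}
Yu, Chen and Ma~\cite{YCM} proved that largest induced matchings and smallest
chain covers of a convex bipartite graph have equal size, and they computed
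both in $O(m^2)$ time. Brandst\"adt, Eschen and Sritharan~\cite{BES} reduced
this to $O(n^2)$. The linear bounds, Theorems~\ref{thm:weighted}--\ref{thm:list}
below, are due to Klemz and Rote~\cite{KR}, whose proof is the simplest earlier
one known to us.

That proof is built around a table with one entry per edge. (We use the
numbering of the arXiv version.) In the weighted case, there is an array of
provisional maxima for each right endpoint, and a case analysis shows that
these are final when they are read (their Lemma~3). In the unweighted case, the
rows of the table are shown to be monotone with at most two values (Lemmas~4
and~5, from \cite{YCM,BES}), and the computation is compressed in three stages
(Algorithms~2--4). Finally, the edges with equal entries are extended to chain
graphs, and a further argument about the table shows that the extensions stay
inside $G$ (Lemma~7).

\paragraph{Our Contribution.}
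In Section~\ref{sec:weighted} we keep the recursion of~\cite{KR}, but we
compute the entries by rows and release them for later use by columns. Then one
array suffices, and the case analysis disappears. Delayed release is the device
of~\cite{FMW}, and a very similar array is used for permutation graphs
in~\cite{NPD}. In a convex graph, the cells that a row must read are
consecutive, and there are exactly as many of them as the row has edges.

The main simplification is in Sections~\ref{sec:unweighted}
and~\ref{sec:chain}. Our sweep is a stripped-down form of Algorithm~4
of~\cite{KR}. The threshold $t$ and its postponed updates come from there, and
Klemz and Rote already remark that two thresholds, and one update per row, are
enough. What is new is the analysis by a \emph{shrinking window}. We never show
that the sweep computes table entries. Instead we read a chain cover off its
windows, which are nested by construction. One covering lemma
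(Lemma~\ref{lem:cover}) replaces the structural lemmas, the successive
compressions and the extension argument, and it also yields the duality theorem
of~\cite{YCM}.

\section{Maximum-Weight Induced Matchings}
\label{sec:weighted}

We call an edge $(h,k)$ a \emph{predecessor} of an edge $(i,j)$, and write
$(h,k)\prec(i,j)$, if
\[
  k<L^i \quad\text{and}\quad R^h<j .
\]
This implies $k<j$. The following fact is known~\cite{YCM,KR}.

\begin{lemma}\label{lem:order}
A set of edges is an induced matching if and only if it can be arranged in a
sequence $e_1\prec e_2\prec\dots\prec e_s$.
\end{lemma}

\begin{proof}
Let $(h,k)$ and $(i,j)$ be edges with $k\le j$. Since $k\le R^i$, the pair
$(i,k)$ is a non-edge exactly when $k<L^i$. Since $j\ge L^h$, the pair $(h,j)$
is a non-edge exactly when $R^h<j$. Thus the two edges are independent exactly
when $(h,k)\prec(i,j)$. Moreover, $\prec$ is transitive, because
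$(g,\ell)\prec(h,k)\prec(i,j)$ gives $\ell<k<L^i$ and $R^g<k<j$.
\end{proof}

Let $C^i_j$ be the weight of the edge $(i,j)$, and let $W^i_j$ be the largest
weight of such a sequence that ends with $(i,j)$. Writing $\max_0 S$ for
$\max(S\cup\{0\})$, we have the recursion of~\cite{KR},
\begin{equation}\label{eq:rec}
  W^i_j=C^i_j+\max\nolimits_0\{\,W^h_k\mid k<L^i,\ R^h<j\,\}.
\end{equation}
By Lemma~\ref{lem:order}, the optimal weight is
$\max_0\{\,W^i_j\mid (i,j)\in E\,\}$.

Algorithm~\ref{alg:weighted} sweeps over the columns. Its iteration for column
$x$ is called \emph{step}~$x$. Row $i$ is evaluated in step $L^i$, but the
value $W^i_j$ is released into the array $A$ only in step $j$. In this way the
timing takes care of the first condition in~\eqref{eq:rec}, and the array index
takes care of the second.

\begin{algorithm}[ht]
$A[0]:=A[1]:=\dots:=A[n_V]:=0$\;
\For{$x:=1$ \KwTo $n_V$}{
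  \ForAll{rows $i$ with $L^i=x$}{
    \For{$j:=x$ \KwTo $R^i$}{
      $W^i_j:=C^i_j+\max\{A[x-1],\dots,A[j-1]\}$ \tcp*{evaluate}
    }
  }
  \ForAll{edges $(h,x)$ in column $x$}{
    $A[R^h]:=\max\{A[R^h],W^h_x\}$ \tcp*{release}
  }
  $A[x]:=\max\{A[x],A[x-1]\}$ \tcp*{merge}
}
\Return{$A[n_V]$}
\caption{Maximum weight of an induced matching}
\label{alg:weighted}
\end{algorithm}

\begin{lemma}\label{lem:array}
For $1\le x\le n_V+1$, after the first $x-1$ steps, all rows with $L^i<x$ have
been evaluated correctly, and
\begin{align*}
  A[x-1]&=\max\nolimits_0\{\,W^h_k\mid R^h<x\,\},\\
  A[r]&=\max\nolimits_0\{\,W^h_k\mid k<x,\ R^h=r\,\}\qquad(x\le r\le n_V).
\end{align*}
\end{lemma}

\begin{proof}
For $x=1$, all these sets are empty. Assume the claim for some $x\le n_V$, and
let $(i,j)$ be an edge with $L^i=x$. Its predecessors are the edges $(h,k)$
with $R^h<x$, together with those with $k<x$ and $x\le R^h<j$. These are
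exactly the edges represented in $A[x-1],\dots,A[j-1]$, so the evaluation
agrees with~\eqref{eq:rec}.

Now all values in column $x$ are known. Releasing them turns the condition
$k<x$ into $k\le x$. In particular, $A[x]$ then represents all edges with
$R^h=x$, and the merge adds those with $R^h<x$. This is the claim for $x+1$.
\end{proof}

Taking $x=n_V+1$ shows that the algorithm returns the optimal weight. The
maximum in the evaluation gains one term when $j$ increases, so we keep it as a
running maximum. Each edge is then evaluated once and released once, in
constant time. The lists of rows with a given left endpoint and of edges in a
given column are prepared in $O(n+m)$ time. With every positive maximum we
store an edge that attains it. Thus each edge points to the predecessor used
in~\eqref{eq:rec}, if any, and the pointers starting from $A[n_V]$ trace out an
optimal matching.

\begin{theorem}\label{thm:weighted}
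In a convex bipartite graph with edge weights, $O(n+m)$ time suffices to find
an induced matching of maximum weight.\qed
\end{theorem}

\section{Maximum-Cardinality Induced Matchings}
\label{sec:unweighted}

Now let $G$ be given by a compact representation. From the previous section we
need only Lemma~\ref{lem:order}. Algorithm~\ref{alg:window} maintains an
interval $[x,t]$ and a counter $w$, and it labels one edge in each row. A row
is \emph{short} if it fits into the current interval when the sweep reaches it,
and \emph{long} otherwise.

\begin{algorithm}[ht]
$w:=1$; \ $t:=n_V$\;
\For{$x:=1$ \KwTo $n_V$}{
  \ForAll{rows $i$ with $L^i=x$}{
    \eIf{$R^i\le t$}{
      give $(i,x)$ the label $w$ \tcp*{row $i$ is short}
    }{
      give $(i,t+1)$ the label $w+1$ \tcp*{row $i$ is long}
    }
  }
  \ForAll{edges $(h,x)$ in column $x$ with label $w$}{
    $t:=\min\{t,R^h\}$ \tcp*{shrink}
  }
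  $T[x]:=t$\;
  \If{$t=x$}{
    $w:=w+1$; \ $t:=n_V$ \tcp*{end the phase}
  }
}
\caption{The shrinking window}
\label{alg:window}
\end{algorithm}

We have $x\le t$ throughout step $x$, because an edge $(h,x)$ has $R^h\ge x$,
and $t$ is reset when $x$ reaches it. Hence every labeled pair is an edge, and
it is labeled before its column is scanned. We keep the labeled edges in one
list per column. There are only $n_U$ of them, so the algorithm takes $O(n)$
time.

The steps that begin with a given value of $w$ form \emph{phase}~$w$. Let $K$
be the largest label. We construct an induced matching and a chain cover, both
of size $K$.

\begin{lemma}\label{lem:pred}
Every edge with label $v>1$ has a predecessor with label $v-1$.
\end{lemma}

\begin{proof}
Whenever $t<n_V$ in phase $w$, we have $t=R^h$ for the edge $(h,k)$ that last
lowered $t$, and this edge has label $w$.

Let row $i$ be treated in phase $w$. If it is long, then $t<R^i\le n_V$ at that
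moment, and $t$ was lowered in an earlier step $k<L^i$. Hence
$(h,k)\prec(i,t+1)$.

If it is short and $w>1$, let $c$ be the last step of phase $w-1$. That phase
ended with $t=c<L^i\le n_V$. So there is an edge $(h,k)$ with label $w-1$ and
$k\le R^h=c<L^i$, and $(h,k)\prec(i,L^i)$.
\end{proof}

By remembering the edges that last lowered $t$ in the current and in the
previous phase, we can attach this predecessor to each edge as it is labeled.
Following the predecessors from an edge with label $K$ gives an induced
matching of size $K$, by Lemma~\ref{lem:order}.

For the cover, imagine that $t$ is lowered one unit at a time, and call the
intervals $[x,t]$ that occur in a phase its \emph{windows}. Formally, a step
$x$ that begins with $t=a$ contributes the windows
$[x,a],[x,a-1],\dots,[x,T[x]]$. If a phase runs from step $s$ to step $c$, its
windows lead from $[s,n_V]$ to $[c,c]$, and each arises from the one before by
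deleting an endpoint. In particular, \emph{the windows of a phase are nested}.

The next lemma says that every row is a window or the union of two windows.

\begin{lemma}\label{lem:cover}
Let row $i$ be treated in phase $w$.
\begin{enumerate}
\item[(a)] If it is short, then $[L^i,R^i]$ is a window of phase $w$.
\item[(b)] If it is long, with labeled edge $(i,p)$, then $[L^i,p-1]$ is a
window of phase $w$. Moreover, phase $w+1$ has a window with right endpoint
$R^i$, and the first such window $[B^i,R^i]$ satisfies $L^i<B^i\le p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Step $L^i$ begins with $t\ge R^i$, and the labeled edge $(i,L^i)$ forces
$T[L^i]\le R^i$.

(b) Step $L^i$ begins with the window $[L^i,p-1]$. The last window of phase $w$
lies inside this one. Since $p\le n_V$, phase $w+1$ exists, and its first step
$s$ satisfies $L^i<s\le p$. The right endpoints of its windows descend from
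$n_V$ without skipping a value, so it is enough to find one of its windows
$[x,y]$ with $x\le p$ and $y\le R^i$. If the phase contains step $p$, then the
edge $(i,p)$, which has label $w+1$, forces $T[p]\le R^i$, and we take
$[p,T[p]]$. Otherwise its last window $[c,c]$ has $c<p\le R^i$, and we take
that.
\end{proof}

Let $Z_w$ be the graph in which each row is joined to the window of phase $w$
that Lemma~\ref{lem:cover} assigns to it, if there is one. The windows assigned
to row $i$ have union $[L^i,R^i]$, and their phase numbers do not exceed the
label in that row. So $Z_1,\dots,Z_K$ are subgraphs of $G$ that cover $E$. They
are chain graphs: if $(h,k)$ and $(i,j)$ are edges of $Z_w$, we may assume that
the window of $h$ is contained in that of $i$, and then $(i,k)$ is an edge of
$Z_w$ too.

The induced matching and the chain cover have the same size, so both are
optimal.

\begin{theorem}\label{thm:unweighted}
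From a compact representation of a convex bipartite graph, an induced matching
of maximum cardinality can be found in $O(n)$ time. Its size is the minimum
size of a chain cover.\qed
\end{theorem}

Table~\ref{tab:example} shows an example.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc|ccc}
row $i$ & $[L^i,R^i]$ & type & labeled edge & label & $Z_1$ & $Z_2$ & $Z_3$\\
\hline
1 & $[1,4]$ & short & $(1,1)$ & 1 & $[1,4]$ &         &        \\
2 & $[2,8]$ & long  & $(2,5)$ & 2 & $[2,4]$ & $[4,8]$ &        \\
3 & $[3,3]$ & short & $(3,3)$ & 1 & $[3,3]$ &         &        \\
4 & $[4,5]$ & short & $(4,4)$ & 2 &         & $[4,5]$ &        \\
5 & $[5,7]$ & long  & $(5,6)$ & 3 &         & $[5,5]$ & $[6,7]$
\end{tabular}
\caption{A run with $n_V=8$. The values $T[1],\dots,T[8]$, divided into phases,
are $4,4,3\mid5,5\mid7,7\mid8$. The last phase is not used. The matching is
$(3,3)\prec(4,4)\prec(5,6)$.}
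\label{tab:example}
\end{table}

\section{Minimum Chain Covers}
\label{sec:chain}

It remains to write down the minimum cover $Z_1,\dots,Z_K$. As in~\cite{KR},
its compact representation lists the nonempty rows of each $Z_w$ with their
intervals. These are at most $2n_U$ intervals in total. The sweep provides all
their endpoints except the numbers $B^i$ of the long rows.

For a long row $i$ with label $v$, the number $B^i$ is the first step $x$ of
phase $v$ with $T[x]\le R^i$. For fixed $v$, this step can only move to the
right as $R^i$ decreases. We therefore bucket-sort the long rows by decreasing
$R^i$, and we give each phase $v$ a pointer $x_v$ to its first step. For each
long row $i$ in turn, with label $v$, we advance $x_v$ until $T[x_v]\le R^i$
and set $B^i:=x_v$. By Lemma~\ref{lem:cover}, no pointer leaves its phase, so
the pointers advance at most $n_V$ times altogether.

\begin{theorem}\label{thm:compact}
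From a compact representation of a convex bipartite graph, a minimum chain
cover in compact representation can be found in $O(n)$ time.\qed
\end{theorem}

If the graph is given by adjacency lists, we first number $V$ and read off the
intervals in $O(n+m)$ time. Each edge lies in at most two of the graphs $Z_w$,
so we can list their edges within the same bound.

\begin{theorem}\label{thm:list}
For a convex bipartite graph, the edge sets of a minimum chain cover can be
listed in $O(n+m)$ time.\qed
\end{theorem}

\section{Outlook: Duality}

The proof expresses the duality in terms of intervals alone. It generates the
given intervals as unions of windows taken from $K$ nested families, and it
selects $K$ of the given intervals, each with a point that lies in no other
selected interval. This resembles Gy\H{o}ri's min-max theorem,
see~\cite{Knuth}, where one counts the generating intervals themselves rather
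than the nested families.

Klemz and Rote ask for a fast combinatorial algorithm for weighted chain
covers, the dual of Theorem~\ref{thm:weighted}. We have not addressed that
question, and we do not know whether windows lead to a linear-time solution.

\end{document}
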